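\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\cantor}{{}^{\nat}2}
\newcommand{\baire}{{}^{\nat}\nat}
\newcommand{\strings}{{}^{<\nat}2}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{\mathbin{{}^\frown}}
\newcommand{\setdef}{\;|\;}
\newcommand{\NF}{\mathcal N_F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\powerset}{\mathcal P}
\DeclareMathOperator{\lh}{lh}
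\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dom}{dom}

\title[Eventually different families for analytic ideals]{Closed maximal eventually different families for all analytic ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 03E05}
\keywords{analytic ideal, effectively closed, compact, maximal eventually different family, ultrapower}

\begin{document}

\begin{abstract}
We show that for every analytic ideal $\I$ on $\nat$, every space $\prod_n F(n)$ with countable discrete factors contains a closed maximal $\I$-eventually different family, and we determine when there is a compact one. The result cannot be extended to coanalytic ideals. We also construct a maximal ideal which has a closed such family, and one which has no analytic such family. This settles two problems of Jialiang He.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{A} Horowitz and Shelah \cite{HS} discovered that a maximal eventually different family can be Borel. Schrittesser \cite{S} then found a perfect $\Pi^0_1(F)$ such family in $\prod_n F(n)$ whenever $F(n)\to\infty$, including the case where this space is compact.

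He, Luo, Schrittesser and Zhang \cite{HLSZ} considered what happens when the finite sets are replaced by a larger ideal. They obtained closed maximal families for $F_\sigma$ ideals and for the Fubini powers $\Fin^\alpha$. Recently He, Zhou and Zhuang \cite{HZZ} did the same for $\mathbf\Sigma^0_3$ ideals and for weakly Farah ideals, a class of $\mathbf\Pi^0_3$ ideals. Both papers work in Baire space, and both rely on a Borel choice of witnesses to a Ramsey property of the ideal. He \cite[Problems 48 and 49]{problems} asked whether a closed maximal family exists for every Borel ideal, and whether one exists for maximal ideals.

\medskip

We answer both questions. For the first, we extend Schrittesser's theorem, in all the spaces it covers, to arbitrary analytic ideals. Throughout, an \emph{ideal} is a proper ideal on $\nat$ containing the ideal $\Fin$ of finite sets, and $[f=g]$ is the set of $n$ for which $f(n)$ and $g(n)$ are defined and equal.

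\begin{dfn}
Let $\I$ be an ideal and $F\colon\nat\to(\nat\setminus\{0\})\cup\{\infty\}$. Put $\NF=\{g\in\baire\setdef(\forall n)\;g(n)<F(n)\}$, and write $\lim_\I F=\infty$ if $\{n\setdef F(n)\le m\}\in\I$ for each $m\in\nat$.

A family $\E\subseteq\NF$ is \emph{$\I$-eventually different} if $[f=f']\in\I$ for all distinct $f,f'\in\E$. It is \emph{maximal} (an \emph{$\I$-medf} in $\NF$) if in addition for every $g\in\NF$ there is $f\in\E$ with $[f=g]\notin\I$.

A \emph{Talagrand sequence} for $\I$ is a sequence $\vec Q=\langle Q_k\setdef k\in\nat\rangle$ of nonempty finite subsets of $\nat$ with $\max Q_k<\min Q_{k+1}$, such that no member of $\I$ contains infinitely many $Q_k$.
\end{dfn}

If $\I$ is analytic and $X\notin\I$, then $\I$ has a Talagrand sequence consisting of subsets of $X$. This is a theorem of Mathias \cite{M}, applied to the restriction of $\I$ to $X$; see also \cite[Th\'eor\`eme 21]{T}. Here are our main theorem and its corollary.

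\begin{thm}\label{t.main}
If $\I$ is an analytic ideal and $\lim_\I F=\infty$, there is a perfect $\I$-medf in $\NF$. It can be taken to be $\Pi^0_1(F,T,\vec Q)$, where $T$ is any tree on $2\times\nat$ projecting to $\I$ and $\vec Q$ is any Talagrand sequence for $\I$.
\end{thm}

\begin{cor}\label{t.general}
For every analytic ideal $\I$ and every $F$ there is a closed $\I$-medf in $\NF$. There is a compact one if and only if $\{n\setdef F(n)<\infty\}\notin\I$. If $\lim_\I F=\infty$, no $\I$-medf is countable; otherwise all of them are finite.
\end{cor}

For $\I=\Fin$ one can take $T$ recursive and $Q_k=\{k\}$, and Theorem~\ref{t.main} becomes the main theorem of \cite{S}. The next two results show that the assumption of analyticity cannot be dropped, or even replaced by its dual.

\begin{thm}\label{t.coanalytic}
There is a coanalytic ideal $\I$ such that whenever $\lim_\I F=\infty$, there is no analytic $\I$-medf in $\NF$. In particular there is none in Baire space.
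\end{thm}

\begin{thm}\label{t.maximal}\leavevmode
\begin{enumerate}
\item\label{i.none} There is a maximal ideal $\I$ such that whenever $\lim_\I F=\infty$, there is no analytic $\I$-medf in $\NF$.
\item\label{i.some} If $\lim_{n\to\infty}F(n)=\infty$, there is a maximal ideal $\I$ with a closed $\I$-medf in $\NF$.
\end{enumerate}
\end{thm}

By the second part, some nonprincipal ultrapower of $\nat$ has a closed set of representatives.

\medskip

\paragraph{B}
We work in ZFC and refer to \cite{kechris} for descriptive set theory. A number $n$ is also the set $\{0,\dots,n-1\}$, and $\powerset(\nat)$ is identified with $\cantor$. A family of sets is \emph{hereditary} if it is closed under subsets. The length of a sequence $s$ is $\lh(s)$, and $s\subseteq s'$ means that $s$ is an initial segment of $s'$. For sequences of numbers of equal length, $s\le s'$ is meant pointwise.

For $w,c\in\cantor$, the sequence $w\oplus c$ has $w$ on the even and $c$ on the odd coordinates. For a finite or infinite binary sequence $t$, we let $\ev(t)$ be the sequence of its entries at even coordinates, so $\ev(w\oplus c)=w$. We fix a recursive pairing function $\langle\cdot,\cdot\rangle$ on $\nat$. A map on $\cantor$ is \emph{recursive} if it is computed by a total Turing functional; such maps are continuous.

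\medskip

\paragraph{C}
Section~\ref{s.main.lemma} contains the combinatorial work, summarized in Lemma~\ref{l.main}. From it we derive Theorem~\ref{t.main} in Section~\ref{s.main} and Corollary~\ref{t.general} in Section~\ref{s.cor}. Theorems~\ref{t.coanalytic} and~\ref{t.maximal} are proved in Sections~\ref{s.coanalytic} and~\ref{s.maximal}, and Section~\ref{s.q} lists some questions.

\section{The main lemma}\label{s.main.lemma}

The overall plan is that of Horowitz and Shelah \cite{HS}. One starts with an eventually different family of coding functions and overwrites each of them, on a suitable set, with the function it codes. As in \cite{S}, the codes carry an auxiliary real $c$, and they are written down only as fast as $F$ permits.

\begin{dfn}\label{d.codes}
Let $y,w\in\cantor$.
\begin{enumerate}[label=(\Alph*)]
\item Let $\ell(n)$ be the largest $l\le n$ with $2^l\le F(n)$, and let $L_m=\{n\setdef\ell(n)\le m\}$. Define $e_y\in\NF$ by
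\[
e_y(n)=\sum_{i<\ell(n)}y(i)\cdot2^i.
\]
\item Let $g_w(n)$ be the least $i<F(n)$ with $w(\langle n,i\rangle)=1$; if there is none, $g_w(n)$ is undefined.
\item Let $B(w,y)=[g_w=e_y]$.
\end{enumerate}
\end{dfn}

Every $g\in\NF$ equals $g_w$ for some $w$. If $\lim_\I F=\infty$ then each $L_m$ is in $\I$. Moreover,
\begin{equation}\label{e.base}
y(m)\ne y'(m)\quad\Longrightarrow\quad[e_y=e_{y'}]\subseteq L_m.
\end{equation}

\begin{lem}\label{l.main}
Let $\I$, $F$, $T$ and $\vec Q$ be as in Theorem~\ref{t.main}. There is a map $z\mapsto C_z$ from $\cantor$ to $\powerset(\bigcup_kQ_k)$, recursive in $(F,T,\vec Q)$, such that:
\begin{enumerate}[label=\textup{(\alph*)},ref=\alph*]
\item\label{i.ad} $C_z\cap C_{z'}\in\I$ whenever $z\ne z'$;
\item\label{i.null} $C_{w\oplus c}\cap B(w,y)\in\I$ for all $w,c,y\in\cantor$;
\item\label{i.max} for every $w$, either $C_{w\oplus c}\notin\I$ for some $c$, or $B(w,y)\setminus C_y\notin\I$ for some $y$.
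\end{enumerate}
\end{lem}

The difficulty is that \eqref{i.null} quantifies over all $y$, while $C_z$ must depend continuously on $z$. For each $w$ we shall form a tree $R_w$ which searches for an infinite union of sets $Q_k$ together with one bound on witnesses for \eqref{i.null} that works for all $y$ at once. If $R_w$ has an infinite branch, we use that union. If it has none, induction along $R_w$ will produce a set of a second kind, made of members of $\I$ on which $g_w$ codes better and better approximations to a single real.

Talagrand sequences were brought to this problem in \cite{HLSZ}. The family $\K$ below, of sets so sparse that they bound a witness to their membership in $\I$, adapts an idea of Greb\'ik and Vidny\'anszky \cite{GV}.

\begin{dfn}\label{d.tools}
Fix $\I$, $F$, $T$ and $\vec Q$ as in the lemma.
\begin{enumerate}[label=(\Alph*)]
\item For $s\in{}^m\nat$, let $\I_s$ be the set of $X\subseteq\nat$ for which there is $(u,s')\in T$ of length $m$ such that $s'\le s$ and $u(n)=1$ for all $n\in X\cap m$.

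\item Let $\K$ be the set of $X\subseteq\bigcup_kQ_k$ with the following property: whenever $k_0<\dots<k_m$ are the first $m+1$ elements of $\{k\setdef X\cap Q_k\ne\emptyset\}$, we have $X\in\I_{(k_1,\dots,k_m)}$. For any $X\subseteq\nat$ let
\[
r(X)=\{n\in X\setdef X\cap(n+1)\in\K\}.
\]

\item A \emph{node} is a finite sequence $a=(t_0,\dots,t_{m-1})$ of elements of $\strings$. Its \emph{successors} are the nodes $a\conc t=(t_0,\dots,t_{m-1},t)$. Put $\|a\|=(\lh(t_0),\dots,\lh(t_{m-1}))$. Fix a recursive bijection $\#$ from the nodes onto $\nat$ such that $b\subseteq a$ implies $\#b\le\#a$, and let
\[
Q_a=Q_{\#a},\qquad P_a=\bigcup_{b\subseteq a}Q_b,\qquad U_a=\bigcup_{b\supseteq a}Q_b.
\]

\item The node $(t_0,\dots,t_{m-1})$ is a \emph{$w$-node} if $\ev(t_i)\subseteq w$ and $\lh(t_i)\ge i$ for all $i<m$. Let $W_w$ be the union of the sets $Q_a$ over all $w$-nodes $a$, and let
\[
R_w=\{a\setdef a\text{ is a $w$-node and }(\forall y\in\cantor)\;B(w,y)\cap P_a\in\I_{\|a\|}\}.
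\]

\item We call $z=w\oplus c$ a \emph{path code} if $c=1\conc\chi_A$, where $\chi_A$ is the characteristic function of a set $A\subseteq\nat$. In this case let
\[
\Gamma_z=\big\{a\in R_w\setdef A\cap(\#a+1)=\{\#b\setdef b\subseteq a\}\big\},\qquad C_z=\bigcup_{a\in\Gamma_z}Q_a.
\]

\item Fix a recursive surjection by which each $x\in\cantor$ codes a family $\langle X_t,v_t\setdef t\in\strings\rangle$ with $X_t\subseteq\nat$ and $v_t\in{}^{\lh(t)}2$. We call $z=w\oplus c$ a \emph{fan code at the node $a$} if
\[
c=0^{\#a+1}\conc1\conc(x\oplus y)
\]
for some $x,y\in\cantor$. In this case, using the family coded by $x$, let
\[
t_j=(w\oplus x)\res j,\qquad Z_j=r(X_{t_j})\cap U_{a\conc t_j}\cap\bigcup_{y'\supseteq v_{t_j}}B(w,y').
\]
We call the sets $Z_j$ the \emph{pieces} of $z$. Let $\delta_j$ be the length of the longest common initial segment of $v_{t_j}$ and $y$, and let
\[
N_z=\{j\setdef(\forall i<j)\;\delta_i<\delta_j\},\qquad C_z=\Big(\bigcup_{j\in N_z}Z_j\Big)\setminus B(w,y).
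\]

\item In the remaining case, where $c$ is constantly $0$, let $C_{w\oplus c}=\emptyset$.
\end{enumerate}
\end{dfn}

\begin{rem}\label{r.basic}\leavevmode
\begin{enumerate}[1.]
\item Each $\I_s$ is clopen and hereditary, and $\I_\emptyset=\powerset(\nat)$. If $s\subseteq s'$ then $\I_{s'}\subseteq\I_s$, and if $s\le s'$ then $\I_s\subseteq\I_{s'}$. In particular $R_w$ is closed under initial segments.

\item We have
\begin{equation}\label{e.witness}
X\in\I\iff(\exists d\in\baire)(\forall m)\;X\in\I_{d\res m}.
\end{equation}
From left to right, take $d$ such that $(\chi_X,d)$ is a branch of $T$. From right to left, K\"onig's lemma gives a branch of $T$ projecting to a superset of $X$.

\item The family $\K$ is closed, since a failure of its definition is seen on a finite initial segment of $X$. It is hereditary, since passing to a subset can only increase the numbers $k_i$. Also $\K\subseteq\I$: for infinite $X\in\K$ apply \eqref{e.witness} with $d(i)=k_{i+1}$.

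\item It follows that $r(X)\in\K$ for all $X$, and $r(X)=X$ for $X\in\K$. Hence the pieces of a fan code belong to $\I$. They are pairwise disjoint, and $j\mapsto\delta_j$ is strictly increasing on $N_z$.

\item For a path code $z$, the set $\Gamma_z$ is a chain. Indeed, if $a,a'\in\Gamma_z$ and $\#a\le\#a'$, then $\#a\in A\cap(\#a'+1)$ and so $a\subseteq a'$.

\item The map $z\mapsto C_z$ is recursive in $(F,T,\vec Q)$. To decide whether $n\in C_z$, first find the node $b$ with $n\in Q_b$, if there is one; necessarily $\#b\le n$. Finitely many bits of $z$ tell us whether $z$ is a path code or a fan code at a proper initial segment of $b$, and otherwise $n\notin C_z$. It remains to test whether $b\in\Gamma_z$, or to examine the only piece which could meet $Q_b$. The quantifiers over reals in these tests amount to finite searches, because the statement $n\in B(w,y)$ is decidable from $w$, $F$ and $y\res n$.
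\end{enumerate}
\end{rem}

\noindent
{\it Proof of Lemma~\ref{l.main}.}
We check \eqref{i.ad}--\eqref{i.max} in a series of claims.

\begin{claim}\label{c.ad}
If $z\ne z'$ then $C_z\cap C_{z'}\in\I$.
\end{claim}
\begin{proof}
We may assume that both sets are nonempty. Primes refer to the data of $z'$.

Suppose both are path codes. If $\Gamma_z\cap\Gamma_{z'}$ were infinite, it would contain arbitrarily long nodes, so $A=A'$ and $w=w'$, that is, $z=z'$. Thus $C_z\cap C_{z'}$ is finite.

Next suppose that $z$ is a fan code at $a$, and that $z'$ is either a path code or a fan code at some $a'\not\subseteq a$. In the first case $\Gamma_{z'}$ is a chain, and in the second $C_{z'}\subseteq U_{a'}$. Either way $C_{z'}$ meets $U_{a\conc t}$ for at most one $t$. So $C_z\cap C_{z'}$ is contained in one piece of $z$.

Up to symmetry, this leaves two fan codes at the same node. If $w\oplus x\ne w'\oplus x'$, then $C_{z'}$ meets only finitely many pieces of $z$. Otherwise $z$ and $z'$ have the same pieces and the same strings $v_{t_j}$, and $y(m)\ne y'(m)$ for some $m$. For no $j$ do both $\delta_j$ and $\delta'_j$ exceed $m$, so $N_z\cap N_{z'}$ is finite. Again $C_z\cap C_{z'}$ is covered by finitely many pieces.
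\end{proof}

\begin{claim}\label{c.null}
If $z=w\oplus c$ and $y^*\in\cantor$ then $C_z\cap B(w,y^*)\in\I$.
\end{claim}
\begin{proof}
We may assume that $C_z$ is infinite. If $z$ is a path code, let $d=\bigcup_{a\in\Gamma_z}\|a\|\in\baire$ and fix $m$. For each $a\in\Gamma_z$ of length at least $m$ we have
\[
B(w,y^*)\cap P_a\in\I_{\|a\|}\subseteq\I_{d\res m}.
\]
The sets $P_a$ increase along $\Gamma_z$ and cover $C_z$. As $\I_{d\res m}$ is closed and hereditary, it contains $C_z\cap B(w,y^*)$. Now apply \eqref{e.witness}.

If $z$ is a fan code and $y^*=y$, the intersection is empty. Otherwise pick $m$ with $y^*(m)\ne y(m)$. When $\delta_j>m$, every $y'\supseteq v_{t_j}$ differs from $y^*$ at $m$, so $Z_j\cap B(w,y^*)\subseteq L_m$ by \eqref{e.base}. Only finitely many $j\in N_z$ have $\delta_j\le m$. Hence $C_z\cap B(w,y^*)$ is covered by $L_m$ and finitely many pieces.
\end{proof}

The remaining property rests on the following dichotomy.

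\begin{claim}\label{c.cases}
For every $w$, either $B(w,y)\cap W_w\notin\I$ for some $y$, or $C_{w\oplus c}\notin\I$ for some $c$.
\end{claim}

Before proving it, let us see that it is enough.

\begin{claim}\label{c.max}
Claim~\ref{c.cases} implies \eqref{i.max}.
\end{claim}
\begin{proof}
It suffices to show that $B(w,z)\cap W_w\cap C_z\in\I$ for all $w$ and $z$. If $\ev(z)=w$, this follows from Claim~\ref{c.null}. Suppose $\ev(z)=w'\ne w$. Only finitely many strings $t$ satisfy both $\ev(t)\subseteq w$ and $\ev(t)\subseteq w'$. So if $z$ is a path code, the $w$-nodes in the chain $\Gamma_z$ have bounded length, and $W_w\cap C_z$ is finite. If $z$ is a fan code, $W_w$ meets only finitely many of its pieces.
\end{proof}

\noindent
{\it Proof of Claim~\ref{c.cases}.}
Fix $w$ and assume that
\begin{equation}\label{e.small}
B(w,y)\cap W_w\in\I\quad\text{for all }y\in\cantor.
\end{equation}
Suppose first that $R_w$ has an infinite branch $\emptyset=a_0\subsetneq a_1\subsetneq\cdots$, where $\lh(a_m)=m$. Let $z$ be the path code given by $w$ and $A=\{\#a_m\setdef m\in\nat\}$. Then $C_z=\bigcup_mQ_{a_m}\notin\I$, as required.

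From now on assume that $R_w$ is well-founded. Call a $w$-node \emph{good} if it is in $R_w$ and \emph{bad} otherwise. For each bad node $b$ choose $y_b\in\cantor$ such that
\[
D_b=B(w,y_b)\cap P_b\notin\I_{\|b\|}.
\]
Given a $w$-node $a$, an \emph{$a$-bush} is a set $S$ of $w$-nodes extending $a$ such that
\begin{itemize}
\item $a\in S$, and $b'\in S$ whenever $a\subseteq b'\subseteq b\in S$;
\item each good node in $S$ has infinitely many successors in $S$, and each bad node in $S$ has none.
\end{itemize}
Bushes are well-founded because $R_w$ is. Put
\[
D(S)=\bigcup\{D_b\setdef b\in S\text{ is bad}\},
\]
and call $a$ \emph{light} if $D(S)\in\I$ for some $a$-bush $S$.

\smallskip

\emph{Step 1: The empty node is not light.} Let $S$ be an $\emptyset$-bush and $d\in\baire$. Every good node in $S$ has successors in $S$ whose last entry is arbitrarily long. So we can climb through $S$, choosing the $i$-th entry to have length at least $d(i)$, until we reach a bad node $b$. Then $\I_{d\res\lh(b)}\subseteq\I_{\|b\|}$, and $D(S)\supseteq D_b$ gives $D(S)\notin\I_{d\res\lh(b)}$. Since $d$ was arbitrary, $D(S)\notin\I$ by \eqref{e.witness}.

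\smallskip

\emph{Step 2: If $a$ is light and $m\in\nat$, there are an $a$-bush $S$ and $v\in{}^m2$ such that $D(S)\cap U_a\in\K$ and $v\subseteq y_b$ for all bad $b\in S$.} If $a$ is bad, take $S=\{a\}$ and $v=y_a\res m$; every subset of $Q_a$ is in $\K$. So let $a$ be good. Take an $a$-bush $S_0$ with $D(S_0)\in\I$, and let $d$ witness this as in \eqref{e.witness}.

Colour each bad $b\in S_0$ with $y_b\res m$. By well-founded recursion, give each good node in $S_0$ a colour which infinitely many of its successors in $S_0$ have. Let $v$ be the colour of $a$. The set $S_1$ of those $b\in S_0$ for which all $b'$ with $a\subseteq b'\subseteq b$ have colour $v$ is an $a$-bush.

Now fix $\pi\colon\nat\to\nat$ which takes every value infinitely often and satisfies $\pi(i)\le i$. Let $b_0=a$. Given $b_0,\dots,b_i$, choose $b_{i+1}\in S_1$ with
\[
\#b_{i+1}>\max\{\#b_i,d(i)\}
\]
which is a successor of $b_{\pi(i)}$ if that node is good, and of $a$ if it is not. Then $S=\{b_i\setdef i\in\nat\}$ is an $a$-bush. The set $X=D(S)\cap U_a$ is contained in $\bigcup_iQ_{b_i}$. So if $k_0<k_1<\cdots$ lists $\{k\setdef X\cap Q_k\ne\emptyset\}$, then $k_{i+1}\ge\#b_{i+1}>d(i)$. As $X\subseteq D(S_0)$, we get $X\in\I_{d\res l}\subseteq\I_{(k_1,\dots,k_l)}$ whenever $k_l$ exists. Thus $X\in\K$.

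\smallskip

\emph{Step 3: Finding a fan code.} Every bad node $b$ is light, since $D_b$ is finite. By Step 1 and the well-foundedness of $R_w$, there is therefore a good node $a$ which is not light, but such that every $w$-node of the form $a\conc t$ is light.

For each $t$ such that $a\conc t$ is a $w$-node, apply Step 2 to $a\conc t$ with $m=\lh(t)$. This gives $S_t$ and $v_t$, and we put $X_t=D(S_t)\cap U_{a\conc t}$. For all other $t$ let $X_t=\emptyset$ and $v_t=t$. Choose $x$ coding the whole family $\langle X_t,v_t\setdef t\in\strings\rangle$, and let $t_j=(w\oplus x)\res j$. Since $\lh(v_{t_j})=j$, compactness gives $y\in\cantor$ such that each initial segment of $y$ is extended by some $v_{t_j}$.

Let $z$ be the fan code at $a$ given by $w$, $x$ and $y$. The numbers $\delta_j$ are unbounded, so $N=N_z\setminus\lh(a)$ is infinite. For $j\in N$, the node $a\conc t_j$ is a $w$-node, and the two conclusions of Step 2 give $Z_j=X_{t_j}$. Hence $S=\{a\}\cup\bigcup_{j\in N}S_{t_j}$ is an $a$-bush with
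\[
D(S)\subseteq P_a\cup\bigcup_{j\in N}X_{t_j}\subseteq P_a\cup C_z\cup\big(B(w,y)\cap W_w\big).
\]
As $a$ is not light, $D(S)\notin\I$. Since $P_a$ is finite, \eqref{e.small} yields $C_z\notin\I$.
\hfill\qed{\tiny\ Claim~\ref{c.cases} and Lemma~\ref{l.main}.}

\section{Proof of the main theorem}\label{s.main}

The passage from the sets $C_z$ to a family of functions will be used again in Section~\ref{s.maximal}, so we describe it in general.

\begin{dfn}\label{d.family}
Given a map $z\mapsto C_z$ from $\cantor$ to $\powerset(\nat)$, define $f_z\in\NF$ by
\[
f_z(n)=\begin{cases}
g_{\ev(z)}(n)&\text{if $n\in C_z$ and $g_{\ev(z)}(n)$ is defined,}\\
e_z(n)&\text{otherwise,}
\end{cases}
\]
and let $\E=\{f_z\setdef z\in\cantor\}$.
\end{dfn}

\begin{fct}\label{f.closed}
If $z\mapsto C_z$ is recursive in a parameter $p$, then $\E$ is $\Pi^0_1(F,p)$.
\end{fct}
\begin{proof}
Relative to $F$, the relation ``$g_w(n)=i$'' is recursive, and ``$g_w(n)$ is undefined'' is $\Pi^0_1$. Writing $w=\ev(z)$, we have $f_z(n)=i$ if and only if either $n\in C_z$ and $g_w(n)=i$, or else $i=e_z(n)$ and at least one of ``$n\notin C_z$'' and ``$g_w(n)$ is undefined'' holds. This is a $\Pi^0_1(F,p)$ condition. Finally
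\[
f\in\E\iff(\exists z\in\cantor)(\forall n)\;f_z(n)=f(n),
\]
and by K\"onig's lemma $\Pi^0_1(F,p)$ is closed under existential quantification over $\cantor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Apply Definition~\ref{d.family} to the map from Lemma~\ref{l.main}. The family $\E$ is $\Pi^0_1(F,T,\vec Q)$ by Fact~\ref{f.closed}.

Let $z\ne z'$, $w=\ev(z)$ and $w'=\ev(z')$. Considering which case of the definition applies to each of the two functions, we find
\[
[f_z=f_{z'}]\subseteq[e_z=e_{z'}]\cup(C_z\cap C_{z'})\cup\big(C_z\cap B(w,z')\big)\cup\big(C_{z'}\cap B(w',z)\big).
\]
The right-hand side is in $\I$ by \eqref{e.base} and parts \eqref{i.ad} and \eqref{i.null} of the lemma. So $\E$ is $\I$-eventually different and $z\mapsto f_z$ is injective. For fixed $w$ the map $c\mapsto f_{w\oplus c}$ is continuous. Thus the closed set $\E$ is a union of Cantor sets, and so it is perfect.

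For maximality, let $g\in\NF$, choose $w$ with $g=g_w$, and apply part \eqref{i.max} of the lemma. If $C_{w\oplus c}\notin\I$, then $f_{w\oplus c}$ agrees with $g$ on this set. If $B(w,y)\setminus C_y\notin\I$, then $f_y$, $e_y$ and $g$ all agree on this set.
\end{proof}

\section{Proof of the corollary}\label{s.cor}

Corollary~\ref{t.general} is the combination of Theorem~\ref{t.main} with the next two facts. Their counterparts for $\Fin$ are in \cite{S}.

\begin{fct}\label{f.size}
Let $\I$ be any ideal. If $\lim_\I F=\infty$, no $\I$-medf in $\NF$ is countable. Otherwise there is a finite $\I$-medf in $\NF$, and there is no infinite one.
\end{fct}
\begin{proof}
Suppose $\lim_\I F=\infty$ and let $h_0,h_1,\ldots\in\NF$. As $\ell(n)<F(n)$, there is $g\in\NF$ with $g(n)\ne h_i(n)$ whenever $i<\ell(n)$. Then $[g=h_i]\subseteq L_i\in\I$ for every $i$.

Otherwise, $X=\{n\setdef F(n)\le m\}\notin\I$ for some $m$. Among any $m+1$ functions in $\NF$, two agree at each point of $X$, so some two agree on a set not in $\I$. Hence $\I$-eventually different families have at most $m$ members, and one of largest size is maximal.
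\end{proof}

\begin{fct}
Let $\I$ be an analytic ideal and $\Delta=\{n\setdef F(n)<\infty\}$. Then $\NF$ contains a compact $\I$-medf if and only if $\Delta\notin\I$.
\end{fct}
\begin{proof}
If $\E\subseteq\NF$ is compact, there is $g\in\NF$ with $g(n)>f(n)$ for all $f\in\E$ and $n\notin\Delta$. So $\E$ is not maximal if $\Delta\in\I$.

Let $\Delta\notin\I$. By Fact~\ref{f.size} we may assume $\lim_\I F=\infty$. Carry out the proof of Theorem~\ref{t.main} with a Talagrand sequence of subsets of $\Delta$. Each $C_z$ is then contained in $\Delta$, so $f_z(n)=e_z(n)<2^n$ for $n\notin\Delta$. Thus $\E$ is a closed subset of a product of finite sets.
\end{proof}

\section{A coanalytic counterexample}\label{s.coanalytic}

We define an ideal for which any analytic maximal family would yield an analytic definition of the complement of a given analytic set.

\begin{dfn}
Fix an analytic set $G\subseteq\cantor$ which is not Borel.
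\begin{enumerate}[label=(\Alph*)]
\item Let $H_m$ be the set of functions from ${}^m2$ to ${}^m2$, and identify the sets $H_m$ with consecutive intervals partitioning $\nat$. For $x,y\in\cantor$ let
\[
H(x,y)=\bigcup_m\{p\in H_m\setdef p(x\res m)=y\res m\}.
\]
\item Let $\sigma$ be a finite partial function from $\cantor$ to $\cantor$. If $m$ is so large that the strings $x\res m$ for $x\in\dom\sigma$ are distinct, let $\mu^\sigma_m$ be the uniform probability measure on the nonempty set $H_m\cap\bigcap_{x\in\dom\sigma}H(x,\sigma(x))$. For $X\subseteq\nat$ put $\mu^\sigma(X)=\limsup_m\mu^\sigma_m(X)$.
\item Let $\I$ be the set of $X\subseteq\nat$ such that $\mu^\sigma(X)=0$ whenever $\dom\sigma\subseteq G$.
\end{enumerate}
\end{dfn}

This is an ideal. It is coanalytic because $\mu^\sigma(X)$ is a Borel function of $\sigma$ and $X$.

\begin{claim}\label{c.G}
If $x\notin G$, then $H(x,y)\in\I$ for all $y$. If $x\in G$ and $X\notin\I$, then $X\cap H(x,y)\notin\I$ for some $y$.
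\end{claim}
\begin{proof}
If $x\notin\dom\sigma$ then $\mu^\sigma_m(H(x,y))=2^{-m}$ for large $m$, which gives the first statement.

For the second, take $\sigma$ with $\dom\sigma\subseteq G$ and $\mu^\sigma(X)>0$. If $x\in\dom\sigma$, then $y=\sigma(x)$ works. Otherwise let $\sigma_y=\sigma\cup\{(x,y)\}$. For large $m$ we have $\mu^\sigma_m(X)=\int\mu^{\sigma_y}_m(X)\,dy$, with respect to the coin-tossing measure. By the reverse Fatou lemma, $\int\mu^{\sigma_y}(X)\,dy\ge\mu^\sigma(X)>0$. So for some $y$ we have $\mu^{\sigma_y}(X\cap H(x,y))=\mu^{\sigma_y}(X)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.coanalytic}]
Suppose that $\lim_\I F=\infty$ and that $\E$ is an analytic $\I$-medf in $\NF$. By Fact~\ref{f.size} it is uncountable, so it contains all branches of some perfect tree. Choose sequences $u_t$ in this tree, for $t\in\strings$, such that $H_{\lh(t)}\subseteq\dom u_t$ and such that $u_{t\conc0}$ and $u_{t\conc1}$ are incompatible extensions of $u_t$. Let $u_y=\bigcup_mu_{y\res m}$ for $y\in\cantor$. Then $y\mapsto u_y$ is a continuous injection with compact range $\E_0\subseteq\E$.

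For $x\in\cantor$ define $h_x\in\NF$ by $h_x(p)=u_{p(x\res m)}(p)$ for $p\in H_m$. The map $x\mapsto h_x$ is continuous, and $h_x$ agrees with $u_y$ on $H(x,y)$ for every $y$. Consider the following analytic condition on $x$:
\begin{equation}\label{e.analytic}
(\exists f\in\E\setminus\E_0)\;[f=h_x]\notin\I\quad\text{or}\quad(\exists y)\;[u_y=h_x]\setminus H(x,y)\notin\I.
\end{equation}
If $x\notin G$, then \eqref{e.analytic} holds by the maximality of $\E$ and Claim~\ref{c.G}.

Suppose $x\in G$ satisfies \eqref{e.analytic}. Let $f\in\E$ be the function and $X\notin\I$ the set appearing in a true disjunct. By Claim~\ref{c.G} there is $y'$ with $X\cap H(x,y')\notin\I$. On this set $f=h_x=u_{y'}$, so $f=u_{y'}$ because $\E$ is $\I$-eventually different. Hence we are in the second disjunct with $y=y'$. But then $X\cap H(x,y')$ is empty, a contradiction.

So \eqref{e.analytic} defines the complement of $G$. By Souslin's theorem $G$ is Borel, contrary to its choice.
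\end{proof}

\section{Maximal ideals}\label{s.maximal}

Both parts of Theorem~\ref{t.maximal} use Kunen's method \cite{kunen} of building an ultrafilter while keeping most of an independent family independent. We take Hausdorff's family: identify $\nat$ recursively with the set of pairs $(m,S)$ where $S\subseteq{}^m2$, and let
\[
A_z=\{(m,S)\setdef z\res m\in S\}\qquad(z\in\cantor).
\]
For a finite partial function $\sigma$ from $\cantor$ to $2$, let $A_\sigma$ be the set of $n$ such that $n\in A_z\Leftrightarrow\sigma(z)=1$ for all $z\in\dom\sigma$. Each $A_\sigma$ is infinite.

\begin{dfn}
Let $Z\subseteq\cantor$. We say that $\sigma$ \emph{avoids} $Z$ if $Z\cap\dom\sigma=\emptyset$. An \emph{approximation} is a pair $(\J,Z)$ such that $\J$ is an ideal and $A_\sigma\notin\J$ for all $\sigma$ avoiding $Z$.
\end{dfn}

The union of an increasing chain of approximations is an approximation. Moreover, if $(\J,Z)$ is an approximation and $\sigma$ avoids $Z$, we get another one by adding $\dom\sigma$ to $Z$ and adding $\nat\setminus A_\sigma$ as a generator to $\J$. We call this \emph{restricting to $A_\sigma$}.

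In each proof we start from $(\Fin,\emptyset)$ and perform $\mathfrak c=2^{\aleph_0}$ steps, taking unions at limits. A step adds only countably many points to $Z$, so $|Z|<\mathfrak c$ before every step. At the end, we let $\I$ be a maximal ideal containing all the ideals constructed.

\begin{proof}[Proof of Theorem~\ref{t.maximal}\eqref{i.none}]
By Fact~\ref{f.size} we need only consider infinite analytic sets $\E\subseteq\baire$. We devote one step to each. Given $(\J,Z)$, close $\J\cup\{[f=f']\setdef f,f'\in\E,\ f\ne f'\}$ under finite unions and subsets, and call the result $\J'$.

If $A_\sigma\in\J'$ for some $\sigma$ avoiding $Z$, restrict $(\J,Z)$ to $A_\sigma$. Then $\E$ will not be $\I$-eventually different, as otherwise $\I$ would contain both $A_\sigma$ and its complement.

If not, $(\J',Z)$ is an approximation. Pick distinct $h_0,h_1,\ldots\in\E$ and distinct $z_0,z_1,\ldots\notin Z$. Let $h(n)=h_l(n)$, where $l$ is least with $n\in A_{z_l}$, or $l=0$ if there is no such $l$. Add all $z_l$ to $Z$, and add the sets $[h=f]$ for $f\in\E$ as generators to $\J'$. Since $h$ belongs to every $\NF$ containing $\E$, this prevents $\E$ from being maximal.

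We check that the new pair is an approximation. Otherwise there are $\sigma$ avoiding $Z\cup\{z_l\setdef l\in\nat\}$ and a finite $\E_0\subseteq\E$ with $A_\sigma\setminus\bigcup_{f\in\E_0}[h=f]\in\J'$. Choose $l$ with $h_l\notin\E_0$, and extend $\sigma$ to $\sigma'$ by $\sigma'(z_l)=1$ and $\sigma'(z_i)=0$ for $i<l$. On $A_{\sigma'}$ we have $h=h_l$, and $[h_l=f]\in\J'$ for each $f\in\E_0$. So $A_{\sigma'}\in\J'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.maximal}\eqref{i.some}]
Apply Definition~\ref{d.family} with $C_z=A_z$. The resulting family $\E=\{f_z\setdef z\in\cantor\}$ is closed by Fact~\ref{f.closed}. Let $h^Z_z=f_z$ for $z\in Z$ and $h^Z_z=e_z$ for $z\notin Z$. All our approximations will satisfy
\begin{equation}\label{e.invariant}
[h^Z_z=h^Z_{z'}]\in\J\quad\text{for all distinct }z,z'\in\cantor.
\end{equation}
This holds at the start by \eqref{e.base}, and it is preserved at limits. We devote one step to each pair $(g,z^*)\in\NF\times\cantor$. In it we arrange that $z^*\in Z$ and that $\nat\setminus[g=f_z]\in\J$ for some $z$. At the end $Z=\cantor$, so $\E$ is an $\I$-medf.

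Let $(\J,Z)$ and $(g,z^*)$ be given. By Zorn's lemma we may assume that $\J$ is maximal subject to $(\J,Z)$ being an approximation. Say that $\sigma$ \emph{forces} $X$ if $\sigma$ avoids $Z$ and $A_\sigma\setminus X\in\J$. By maximality, every $X\notin\J$ is forced by some $\sigma$.

Let $X_z=[g=h^Z_z]$. By \eqref{e.invariant}, if $z\ne z'$ then any $\sigma$ forcing $X_z$ is incompatible with any $\sigma'$ forcing $X_{z'}$. A family of pairwise incompatible finite partial functions into $2$ is countable, so $Y=\{z\setdef X_z\notin\J\}$ is countable. Closing off in $\omega$ steps, we find a countable $Z'\subseteq\cantor\setminus Z$ and a countable Boolean subalgebra $\mathcal B$ of $\powerset(\nat)$ such that
\begin{itemize}
\item $Y\cup\{z^*\}\subseteq Z\cup Z'$;
\item $X_z\in\mathcal B$ for $z\in Y$, and $A_z\in\mathcal B$ for $z\in Z'$;
\item every $X\in\mathcal B\setminus\J$ is forced by some $\rho$ with $\dom\rho\subseteq Z'$.
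\end{itemize}
As $(\J,Z)$ is an approximation, some maximal ideal $\mathcal M$ contains $\J\cup\{A_z\setdef z\in Z'\}$. Let $\J'$ be the ideal generated by $\J\cup(\mathcal M\cap\mathcal B)$.

The pair $(\J',Z\cup Z')$ is an approximation. To see this, let $X\in\mathcal M\cap\mathcal B$ and let $\sigma$ avoid $Z\cup Z'$. Some $\rho$ with $\dom\rho\subseteq Z'$ forces $\nat\setminus X$. Then $A_\sigma\setminus X$ contains $A_{\sigma\cup\rho}$ modulo $\J$, so it is not in $\J$. The new pair also satisfies \eqref{e.invariant}, since for $z\in Z'$ the functions $f_z$ and $e_z$ agree outside $A_z\in\J'$.

If $\nat\setminus X_z\in\J'$ for some $z\in Y$, then $g$ equals $f_z$ modulo $\J'$ and the step is complete. Otherwise $X_z\in\J'$ for all $z\in\cantor$. There are $\mathfrak c$ many $z$ with $g_{\ev(z)}=g$. Choose one outside $Z\cup Z'$ and restrict $(\J',Z\cup Z')$ to $A_z$. Modulo the resulting ideal $f_z$ equals $g$, and \eqref{e.invariant} still holds because $X_{z'}\in\J'$ for every $z'$.
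\end{proof}

\section{Questions}\label{s.q}

\begin{enumerate}[1.]
\item For which $F$ can the parameter $\vec Q$ be omitted from Theorem~\ref{t.main}?
\item Does ZFC prove that every coanalytic ideal $\I$ has a coanalytic $\I$-medf in Baire space?
\item Is there a combinatorial description of the ultrafilters whose ultrapower of $\nat$ has a closed set of representatives? Can a P-point have this property?
\end{enumerate}

\end{document}
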